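\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\bd}{{\bar\extd}}
\newcommand{\bDelta}{{\bar\Delta}}
\newcommand{\del}{{\partial}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Almost commutative wave operators]{Almost commutative wave operators from a commutator with the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, differential calculus, conformal Killing vector field, wave operator, quantum spacetime}
\subjclass[2020]{Primary 58B32, 81R50}

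\begin{abstract}
Majid showed that a conformal Killing vector field $\tau$ on an $n$-dimensional (pseudo)-Riemannian manifold $M$ gives rise to an $(n+2)$-dimensional differential calculus on $C(M)\rtimes_\tau\R$, whose extra direction defines a deformation of the wave operator of a static spacetime. We give a short proof in full generality. The 1-forms are realised faithfully as differential operators and the exterior derivative as the commutator with a Laplacian plus a potential. The bimodule axioms and the Leibniz rule are then automatic, there are no Jacobi identities to check, and neither a connection nor its curvature is used. We also show that the calculus is generated by exact forms.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a simpler proof of the main result of Majid \cite{Ma:alm}. The data are a (pseudo)-Riemannian manifold $(M,\bar g)$, a conformal Killing vector field $\tau$, a second vector field $\zeta$ and a function $\beta$. From these one obtains a differential calculus on the cross product $A=C(M)\rtimes_\tau\R$ having one more cotangent direction, $\theta'$, than the classical $M\times\R$ (Theorem~\ref{calc}). The coefficient of $\theta'$ in the exterior derivative is an operator $\square$ on $A$ which, for invertible $\beta$ and the appropriate $\zeta$, deforms the Laplace-Beltrami operator of
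\[ \beta^{-1}\bd t\tens\bd t+\bar g\]
(Proposition~\ref{dpsi} and Corollary~\ref{wave}). These three statements contain Theorem~3.1, Proposition~3.3 and Corollary~3.4 of \cite{Ma:alm} respectively, and we prove them from scratch. The restriction of the calculus to $M$ goes back to Dimakis and M\"uller-Hoissen \cite{MH}, while the flat case is the calculus of Sitarz \cite{Sit} on the Majid-Ruegg spacetime \cite{MaRue}.

In \cite{Ma:alm} the commutation relations are written down first and then shown to be consistent. This takes a check of the axioms on $M$, four Jacobi identities for the extension by $t,\extd t$, and a lemma on conformal Killing fields proved by means of the Ricci tensor. A second route \cite{Ma:rec} uses central extensions and semidirect products of differential graded algebras. It gives forms of all degrees but, as stated there, not the generality needed for examples such as the black hole. The subject is also treated in the monograph \cite{BegMa}, with whose text we have not made a detailed comparison.

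Our approach is to start with an object that is already a calculus and to compute its relations. If $A$ has two representations on a vector space $V$ then $\End(V)$ is an $A$-bimodule, and the commutator with any $H\in\End(V)$ is a derivation. We let $t$ act on the two sides by first order operators along $\tau$ and take $H$ to be a multiple of the Laplacian plus a potential. Then $\theta'$ is the identity operator, a classical 1-form is a first order operator, and $\extd t$ is a second order one. One auxiliary formal variable $z$ does two further jobs: it lets us solve globally for the potential that produces a given $\beta$, and it makes the powers of $t$ visibly independent. Section~2 computes the few commutators needed and Section~3 reads off the results.

Several ingredients are borrowed. Defining $\extd$ as an operator commutator is the method of Connes \cite{Con}, and commutators twisted by a conformal factor were used for cross products by conformal maps by Connes and Moscovici \cite{CM,Mos}. Beggs and Majid \cite{BegMa:gen} use the commutator with a Laplacian plus potential, with $\theta'$ acting as the identity, to find relations for a calculus on the algebra of differential operators. Their representation has a kernel and their calculus is not associative in general. Our two actions of $t$ are modelled on the Lie derivatives of densities of weights $\frac{n\pm2}{2n}$, the weights for which the Yamabe operator is conformally invariant, see for example \cite{DO}. Finally, the route from the calculus to the classical limit is the one suggested by \cite[Lemma~3.5]{Ma:alm}. What we add is the faithful operator realisation of the whole calculus, and also the surjectivity property left unverified in \cite{Ma:alm} (Proposition~\ref{surj}). We do not revisit 2-forms, which the wave operator does not need.

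Throughout, $M$ is a smooth manifold of dimension $n\ge1$, the metric has any signature, and $C(M)$ denotes real or complex smooth functions. The parameter $\lambda$ is a nonzero scalar (at $\lambda=0$ one just has the classical calculus with a spare central generator). As in \cite{Ma:alm}, dependence on $t$ is polynomial, and a first order differential calculus means a bimodule together with a derivation into it.

\section{One-forms as differential operators}

Let $(\bar\Omega^1,\bd)$ be the classical 1-forms and $(\ ,\ )$ the inverse metric. A star converts 1-forms to vector fields and back, so that $\grad f=(\bd f)^*$. We write $\Delta=\dv\grad$ for the Laplace-Beltrami operator, fix a vector field $\zeta$ and set $\bDelta=\Delta+\zeta$. We also fix a conformal Killing vector field $\tau$, with
\begin{equation}\label{ck} \CL_\tau\bar g=(1+\alpha)\bar g,\qquad \dv\tau=\tfrac n2(1+\alpha),\end{equation}
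where $\CL$ is the Lie derivative and the second equation is the trace of the first. Besides the product rule $\dv(fX)=f\dv X+X(f)$, we use only the standard identity
\begin{equation}\label{div}\dv[X,Y]=X(\dv Y)-Y(\dv X),\end{equation}
which is $\CL_{[X,Y]}=[\CL_X,\CL_Y]$ applied to the volume density.

All our operators act on the space of formal power series
\[ V=C(M)[[z]].\]
Differential operators on $M$ act on each coefficient, and elements of $V$ are themselves regarded as operators by multiplication. In particular, $\Delta(f)$ will mean multiplication by the Laplacian of $f$. To $\omega\in\bar\Omega^1$ we associate the operator
\[ \hat\omega=\lambda\,\omega^*-\tfrac\lambda2(\zeta^*,\omega),\]
which is $C(M)$-linear in $\omega$. The product rule gives $[\Delta,f]=2\grad f+\Delta(f)$ and hence
\begin{equation}\label{space} [\hat\omega,f]=\lambda(\omega,\bd f),\qquad [\tfrac\lambda2\Delta,f]=\widehat{\bd f}+\tfrac\lambda2\bDelta(f)\end{equation}
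for all $f\in C(M)$. These will be the spatial relations of the calculus. The relations involving time will come from the following.

\begin{lemma}\label{key} Let $\kappa=\frac{n-2}4\alpha$ and
\[ T=\tau+\del_z+\kappa,\qquad D(P)=[T,P]+\alpha P,\qquad P\in\End(V).\]
\begin{enumerate}
\item $D$ and $D+1$ map the space $V$ of multiplication operators onto itself.
\item $D(\hat\omega)=\widehat{\CL_\tau\omega}-\hat\omega-\lambda\frac{n-2}4(\bd\alpha,\omega)-\frac\lambda2(\CL_\tau\zeta^*,\omega)$ for all $\omega\in\bar\Omega^1$.
\item $(D+1)(\Delta)=-\Delta(\kappa)$.
\end{enumerate}
\end{lemma}
\proof (1) On $V$ we have $D=\del_z+\tau+\alpha$. For a constant $c$, the equation $(D+c)\sum h_kz^k=\sum w_kz^k$ is therefore solved by $h_0=0$ and the recursion $(k+1)h_{k+1}=w_k-(\tau+\alpha+c)h_k$.

(2) Here and in (3), $\del_z$ commutes with the operator concerned. Applying $\CL_\tau$ to $\omega=\bar g(\omega^*,\ )$ and using (\ref{ck}) gives
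\begin{equation}\label{star} [\tau,\omega^*]+\alpha\omega^*=\eta^*,\qquad \eta:=\CL_\tau\omega-\omega.\end{equation}
Hence
\[ D(\omega^*)=\eta^*-(\bd\kappa,\omega),\qquad D\big((\zeta^*,\omega)\big)=(\zeta^*,\eta)+(\CL_\tau\zeta^*,\omega),\]
the latter by differentiating the pairing $\zeta^*(\omega^*)$ along $\tau$. These combine to the stated formula.

(3) For $\omega=\bd f$, equation (\ref{star}) reads $[\tau,\grad f]=\grad\tau(f)-(1+\alpha)\grad f$. Its divergence, by (\ref{ck}) and (\ref{div}), is
\[ \tau(\Delta f)-\tfrac n2(\bd\alpha,\bd f)=\Delta(\tau f)-(1+\alpha)\Delta f-(\bd\alpha,\bd f).\]
Thus $[\tau,\Delta]+(1+\alpha)\Delta=2\grad\kappa$. It remains to add $[\kappa,\Delta]=-2\grad\kappa-\Delta(\kappa)$. \endproof

\section{The calculus and wave operator on $C(M)\rtimes\R$}

Let $A=C(M)\rtimes_\tau\R$ be the algebra generated by $C(M)$ and $t$ with
\[ [f,t]=\lambda\tau(f),\qquad f\in C(M).\]
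It is a skew polynomial ring, so $A=\bigoplus_k C(M)t^k=\bigoplus_k t^kC(M)$.

\begin{theorem}\label{calc} Let $M,\bar g,\tau,\zeta$ be as above and $\beta\in C(M)$. There is a first order differential calculus $(\Omega^1,\extd)$ on $A$ with underlying left module
\[ \Omega^1=A\tens_{C(M)}\big(\bar\Omega^1\oplus C(M)\theta'\oplus C(M)\extd t\big),\]
in which, for all $f\in C(M)$ and $\omega\in\bar\Omega^1$,
\begin{gather}
\extd f=\bd f+\tfrac\lambda2(\bDelta f)\theta',\qquad [\omega,f]=\lambda(\omega,\bd f)\theta',\qquad [\theta',f]=0,\label{r1}\\
[\omega,t]=\lambda(\CL_\tau\omega-\omega)-\lambda^2\tfrac{n-2}4(\bd\alpha,\omega)\theta'-\tfrac{\lambda^2}2(\CL_\tau\zeta^*,\omega)\theta',\label{r2}\\
[\theta',t]=\lambda\alpha\theta',\qquad [f,\extd t]=\lambda\extd f,\qquad [\extd t,t]=\lambda\beta\theta'-\lambda\extd t.\label{r3}
\end{gather}
In particular, it extends the calculus $\bar\Omega^1\oplus C(M)\theta'$ on $C(M)$ given by (\ref{r1}).
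\end{theorem}
\proof Since $[T,f]=[T+\alpha,f]=\tau(f)$, we have two representations of $A$ on $V$ in which functions act by multiplication, one with $t\mapsto-\lambda(T+\alpha)$ and one with $t\mapsto-\lambda T$. Composing with the first on the left and the second on the right makes $\End(V)$ an $A$-bimodule, in which
\[ [P,t]=-\lambda PT+\lambda(T+\alpha)P=\lambda D(P).\]
By Lemma~\ref{key}(1) there are $v,u\in V$ with $D(v)=\beta/\lambda$ and $(D+1)(u)=v+\frac\lambda2\Delta(\kappa)$. We define
\[ H=\tfrac\lambda2\Delta+u,\qquad \extd\psi=[H,\psi]\quad(\psi\in A),\]
where the commutator is that of the bimodule, so that $\extd$ is a derivation. Lemma~\ref{key}(3) gives $(D+1)(H)=v$, and therefore
\[ \extd t=\lambda D(H)=\lambda(v-H).\]

Let $\theta'$ be the identity operator and represent $\omega$ by $\hat\omega$. Then (\ref{r1}) is (\ref{space}), and (\ref{r2}) is Lemma~\ref{key}(2). For (\ref{r3}), we have $D(\theta')=\alpha\theta'$ and
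\[ [f,\extd t]=\lambda[H,f]=\lambda\extd f,\qquad [\extd t,t]=\lambda^2\big(D(v)-D(H)\big)=\lambda\beta\theta'-\lambda\extd t.\]
Now let $E$ be the space of operators $\hat\omega+b\theta'+a\,\extd t$ with $a,b\in C(M)$, and put $\Omega^1=AE=\sum_kt^kE$. The relations show that $\Omega^1$ is closed under right multiplication by $C(M)$ and $t$, so it is a sub-bimodule. It contains each $\extd f$ and $\extd t$, hence all of $\extd A$.

It remains to see that $\Omega^1$ has the stated size. If $\hat\omega+b\theta'+a\,\extd t=0$ then the second order part $-\frac{\lambda^2}2a\Delta$ gives $a=0$, after which the first order part gives $\omega=0$, and then $b=0$. So $E=\bar\Omega^1\oplus C(M)\theta'\oplus C(M)\extd t$. Next suppose that $\sum_{j\le k}t^jP_j=0$ with $P_j\in E$. Each $P_j$ commutes with multiplication by $z$, while $[T+\alpha,z]=1$. Taking the commutator with $z$ a total of $k$ times thus leaves $k!(-\lambda)^kP_k=0$. By descending induction all $P_j$ vanish, so $\Omega^1=A\tens_{C(M)}E$. \endproof

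The relations determine both the right action and $\extd$. The calculus is therefore independent of the choice of $u,v$ and is the one in \cite{Ma:alm}. From here on we use only the statement of the theorem.

We write elements of $A$ in normal order, $\psi=\sum\psi_kt^k$ with $\psi_k\in C(M)$. For $h\in C(M)$ we set
\begin{gather*} \psi(t+\lambda h)=\sum\psi_k(t+\lambda h)^k,\qquad \bd\psi=\sum(\bd\psi_k)t^k,\qquad \bDelta\psi=\sum(\bDelta\psi_k)t^k,\\
\del_0\psi=\frac{\psi(t)-\psi(t-\lambda)}\lambda,\qquad \Delta_0\psi=\sum_k\psi_k\sum_{a+b+c=k-2}t^a(t-\lambda)^b\beta\,(t+\lambda\alpha)^c,\end{gather*}
where $a,b,c$ run over nonnegative integers.

\begin{proposition}\label{dpsi} Let $\psi\in A$.
\begin{enumerate}
\item We have $\theta'\psi=\psi(t+\lambda\alpha)\theta'$ and
\[ \extd\psi=\bd\psi+\tfrac\lambda2\theta'\bDelta\psi+(\del_0\psi)\extd t+\lambda(\Delta_0\psi)\theta'.\]
\item Suppose that $\mu,\nu\in C(M)$ obey $\tau(\mu)=\beta-(1+\alpha)\mu$ and $\tau(\nu)=\mu-\alpha\nu$. Then $\lambda\extd\psi=[\psi,\theta]$ for $\theta=\extd t-(\mu+\nu)\theta'$, and
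\[ \lambda^2\Delta_0\psi=\nu\,\psi(t+\lambda\alpha)+\psi(t-\lambda)\mu-\psi(t)(\mu+\nu).\]
If $\mu$ and $\mu+\nu$ are invertible then moreover
\begin{align*}\psi(t-\lambda)\mu&=\mu\,\psi\big(t+\lambda(\alpha-\tfrac\beta\mu)\big),\\ \psi(t)(\mu+\nu)&=(\mu+\nu)\,\psi\big(t+\lambda(\alpha-\tfrac\beta{\mu+\nu})\big).\end{align*}
\end{enumerate}
\end{proposition}
\proof (1) By (\ref{r3}), $\theta't=(t+\lambda\alpha)\theta'$ and $(\extd t)t=(t-\lambda)\extd t+\lambda\beta\theta'$. Iterating these gives the first claim and
\[ (\extd t)t^j=(t-\lambda)^j\extd t+\lambda\sum_{b+c=j-1}(t-\lambda)^b\beta\,(t+\lambda\alpha)^c\theta'.\]
Hence $\extd(t^k)=\sum_{a+j=k-1}t^a(\extd t)t^j=(\del_0t^k)\extd t+\lambda(\Delta_0t^k)\theta'$. Now use (\ref{r1}) and the Leibniz rule on $\psi_kt^k$.

(2) Let $e=\extd t-\mu\theta'$, so that $\theta=e-\nu\theta'$. Since $[h\theta',t]=\lambda(\tau(h)+\alpha h)\theta'$ for any function $h$, the equations for $\mu,\nu$ give
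\[ [e,t]=-\lambda e,\qquad [\theta,t]=-\lambda\extd t.\]
Also $[f,\theta]=\lambda\extd f$, so the derivations $[\ ,\theta]$ and $\lambda\extd$ agree on generators and are equal. For a polynomial $p$ with constant coefficients it follows that
\[ \lambda\extd p=\big(p(t)-p(t-\lambda)\big)e+\big(\nu\,p(t+\lambda\alpha)-p(t)\nu\big)\theta'.\]
Comparing the coefficient of $\theta'$ with (1) gives the formula for $\Delta_0p$, and the general case follows by left $C(M)$-linearity. The last two formulae come from iterating
\[ (t-\lambda)\mu=\mu(t+\lambda\alpha)-\lambda\beta,\qquad t(\mu+\nu)=(\mu+\nu)(t+\lambda\alpha)-\lambda\beta,\]
which restate the equations for $\mu,\nu$. \endproof

Part (2) is the finite-difference form of $\Delta_0$ in \cite[Proposition~3.3]{Ma:alm}, and the formula for $[\extd t,\psi]$ given there is $\lambda\extd\psi=[\psi,\theta]$ written out. Near a point where $\tau\ne0$ one finds $\mu,\nu$ by solving linear ordinary differential equations along $\tau$, so the calculus is locally inner there. They need not exist in general: for $\tau=0$ the first equation says $\beta=0$. The next result needs only part (1) and so holds without any such restriction.

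\begin{corollary}\label{wave} There is a unique operator $\square$ on $A$ such that
\[ \extd\psi=\bd\psi+(\del_0\psi)\extd t+\tfrac\lambda2(\square\psi)\theta'.\]
It has the following properties.
\begin{enumerate}
\item $\square\psi=(\bDelta\psi)(t+\lambda\alpha)+2\Delta_0\psi$.
\item $\lim_{\lambda\to0}\square\psi=\bDelta\psi+\beta\,\del_t^2\psi$, the coefficients $\psi_k$ being held fixed.
\item If $\beta$ is real and nowhere zero and $\zeta^*=-\frac12\beta^{-1}\bd\beta$, this limit is the Laplace-Beltrami operator of $\beta^{-1}\bd t\tens\bd t+\bar g$ on $M\times\R$.
\end{enumerate}
\end{corollary}
\proof Existence and (1) are Proposition~\ref{dpsi}(1), and uniqueness holds because $A\theta'$ is free by Theorem~\ref{calc}. For (2), the normal ordered form of $\square\psi$ is polynomial in $\lambda$, so we may set $\lambda=0$. Then $A$ is commutative and each of the $\binom k2$ terms of $\Delta_0t^k$ equals $\beta t^{k-2}$, whence $2\Delta_0=\beta\del_t^2$. For (3), the volume density of the static metric is $|\beta|^{-1/2}$ times that of the product metric. Its Laplace-Beltrami operator therefore sends $\psi$ to
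\[ \beta\del_t^2\psi+|\beta|^{1/2}\dv\big(|\beta|^{-1/2}\grad\psi\big)=\beta\del_t^2\psi+\Delta\psi-\tfrac12\beta^{-1}(\bd\beta,\bd\psi),\]
which is $\beta\del_t^2\psi+\bDelta\psi$ for the stated $\zeta$. \endproof

This completes the proof of the results of \cite{Ma:alm} announced in the introduction. A calculus is often also required to be generated by exact forms, and this holds with no further hypotheses.

\begin{proposition}\label{surj} $\Omega^1=A\,\extd A$.
\end{proposition}
\proof By Whitney's theorem, $M$ has a smooth embedding $(y_1,\dots,y_N)$ into some $\R^N$. The $\bd y_i$ span every cotangent space. Hence they generate $\bar\Omega^1$ over $C(M)$, and $\sum_{i,j}(\bd y_i,\bd y_j)^2$ is nowhere zero. By the Leibniz rule $A\,\extd A$ is a sub-bimodule, so it contains $[\extd y_i,y_j]=\lambda(\bd y_i,\bd y_j)\theta'$ and therefore $\theta'$. By (\ref{r1}) it then contains each $\bd y_i$, and it contains $\extd t$ by definition. \endproof

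We close with the flat case, where the operators are very explicit. Take Euclidean $M=\R^n$ with $\tau=\sum x_i\del_i$, $\zeta=0$ and $\beta$ constant, so that $\alpha=1$. We can choose $v=2u=\beta/\lambda$, and then
\[ \theta'=1,\qquad \extd x_i=\lambda\del_i,\qquad \extd t=\tfrac12(\beta-\lambda^2\Delta).\]
With $\mu=\nu=\beta/2$ we obtain
\[ \square\psi=(\Delta\psi)(t+\lambda)+\beta\,\frac{\psi(t+\lambda)+\psi(t-\lambda)-2\psi(t)}{\lambda^2},\]
the known wave operator on the spacetime of \cite{MaRue}.

\end{document}
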